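\documentclass{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm, indentfirst, mathtools, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\ww}{{\mathbf w}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\sss}{{\mathbf s}}
\DeclareMathOperator{\sgn}{sgn}

\title{Packing Density of Sets With Two Nonmixed Gaps:\\ the General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the packing density of every finite set of integers whose first $k$ gaps equal $a$ and whose last $m$ gaps equal $b$. This proves a conjecture of Natalchenko and Sagdeev, who settled the case $\min(k,m)=1$. We also answer their question by showing that this density equals the corresponding `lonely runner' parameter $\kappa$, and we extend both results to $a$ and $b$ of opposite signs. Finally, we find the packing and covering densities of all two-dimensional arithmetic progressions. For four-point progressions, this confirms a conjecture of Liu and Zhu from 2004 and its covering counterpart.
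\end{abstract}

\section{Introduction}

Given a finite $M \subset \N$, the \textit{integer distance graph} $G(\Z,M)$ joins two integers whenever the distance between them lies in $M$. Its independent sets are called \textit{$M$-avoiding}, and a classical problem of Motzkin asks for their maximum upper density\footnote{The \textit{upper density} $\overline{d}(A)$ and the \textit{lower density} $\underline{d}(A)$ of $A\subset \Z$ are the upper and the lower limits of $\frac{|A\cap[-T,T]|}{2T+1}$ as $T\to\infty$.} $\mu(M)$. Cantor and Gordon~\cite{CG} solved this problem for $|M|\le 2$ and proved that every $M$ satisfies
\begin{equation}\label{eq:kappa}
	\mu(M) \ge \kappa(M) \coloneqq \sup_{t\in\R}\,\min_{z\in M}\|tz\|,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. The parameter $\kappa(M)$ is the subject of the lonely runner conjecture. Exact values of $\mu(M)$ are known only for rather special families, see the survey~\cite{Liu}.

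Many of these families come from packings. For a finite $S\subset\Z$, a set $A\subset\Z$ is \textit{$S$-packing} if the translates $z+S$, $z\in A$, are pairwise disjoint, and \textit{$S$-covering} if their union is $\Z$. The \textit{packing density} $d_p(S)$ is the maximum upper density of an $S$-packing set, and the \textit{covering density} $d_c(S)$ is the minimum lower density of an $S$-covering one, see~\cite{Newman,Weinstein}. Clearly, $d_p(S)\le 1/|S|\le d_c(S)$, and $d_p(S)=\mu(M)$ if $M$ is the set of positive differences of $S$.

The packing density of three-point sets was conjectured by Rabinowitz and Proulx~\cite{RP} and determined by Liu and Zhu~\cite{LZ}; see also the later independent works~\cite{FKS,ST}. Natalchenko and Sagdeev~\cite{NS} considered the more general set
\begin{equation}\label{eq:SM}
	S=\{0,a,\dots,ka,ka+b,\dots,ka+mb\}, \ \mbox{ for which } \ M=\{ia+jb: 0\le i\le k,\, 0\le j\le m\}\setminus\{0\}.
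\end{equation}
They bounded its packing density from below, conjectured that their bound is sharp for all $k$ and $m$, and proved this for $\min(k,m)=1$. They also asked whether $\mu(M)=\kappa(M)$ for these sets. Our main result confirms the conjecture in full and answers the question in the affirmative.

\begin{Theorem}\label{th:main}
	Let $a,b,k,m\in\N$, where $a$ and $b$ are coprime. Write $a-b=(k+m+1)d+r$ with $d\in\Z$ and $0\le r\le k+m$. Then the sets \eqref{eq:SM} satisfy
	\begin{equation*}
		d_p(S)=\mu(M)=\kappa(M)=
		\begin{dcases}
			\frac{b+kd}{ka+(m+1)b}, & 0\le r\le m,\\
			\frac{a-m(d+1)}{(k+1)a+mb}, & m+1\le r\le k+m.
		\end{dcases}
	\end{equation*}
\end{Theorem}

For $r=0$, this value equals $\frac{1}{k+m+1}$. Here and below, coprimality is only a normalization, since all our parameters are invariant under dilations.

The set $S$ consists of two arithmetic progressions that leave a common endpoint in opposite directions. Replacing $b$ with $-b$ makes them run in the same direction, so that their terms interlace. The next result treats this case. Together, the two theorems cover every union of two progressions with a common endpoint.

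\begin{Theorem}\label{th:opposite}
	Let $a,b,k,m\in\N$, where $a$ and $b$ are coprime and, without loss of generality, $ka\ge mb$. Put $e=\lfloor\frac{a+b}{k+m+1}\rfloor$. Then $S'=\{0,a,\dots,ka\}\cup\{0,b,\dots,mb\}$ and $M'=\{|ia-jb|: 0\le i\le k,\, 0\le j\le m\}\setminus\{0\}$ satisfy
	\begin{equation*}
		d_p(S')=\mu(M')=\kappa(M')=
		\begin{dcases}
			\max\left(\frac{e}{a+b},\ \frac{a-m(e+1)}{(k+1)a-mb}\right), & a>m,\\
			\frac{1}{\min(\N\setminus M')}, & a\le m.
		\end{dcases}
	\end{equation*}
\end{Theorem}

The fractional, circular, and ordinary chromatic numbers of a distance graph are known to satisfy $1/\mu=\chi_f\le\chi_c\le 1/\kappa$ and $\chi=\lceil\chi_c\rceil$, see~\cite{CLZ,Liu}. So we obtain all three of them as well.

\begin{Corollary}
	In the setting of Theorem~\ref{th:main}, the graph $G(\Z,M)$ has $\chi_f=\chi_c=1/\mu(M)$ and $\chi=\lceil 1/\mu(M)\rceil$. The same holds for $M'$ in the setting of Theorem~\ref{th:opposite}.
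\end{Corollary}

The smallest sets with two \textit{mixed} gaps are the symmetric four-point sets $\{0,a,b,a+b\}$. They correspond to the one case that Liu and Zhu~\cite{LZ} left open when computing $\chi_f$ for the graphs $G(\Z,M)$ with a clique of size at least $|M|$. We consider, more generally, the two-dimensional progressions
\begin{equation*}
	R=\{ia+jb: 0\le i<p,\ 0\le j<q\}.
\end{equation*}
We may assume that $p\le b$ or $q\le a$, which is equivalent to $|R|=pq$, because otherwise $R$ tiles $\Z$ (see the end of Section~\ref{sec:gap}).

\begin{Theorem}\label{th:gap}
	Let $a,b,p,q\in\N$, where $a$ and $b$ are coprime and $p\le b$ or $q\le a$. Put $x_0=\lfloor b/p\rfloor$, $x_1=\lceil b/p\rceil$, $y_0=\lfloor a/q\rfloor$, $y_1=\lceil a/q\rceil$, and $\rho(x,y)=\frac{xy}{xpa+yqb-ab}$. Then
	\begin{equation*}
		d_p(R)=\max\big(\rho(x_0,y_1),\,\rho(x_1,y_0)\big), \qquad d_c(R)=\min\big(\rho(x_0,y_0),\,\rho(x_1,y_1)\big),
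	\end{equation*}
	where the terms $\rho(x,y)$ with $xy=0$ are omitted.
\end{Theorem}

If $p=q=2$ and $a,b$ are odd, then the packing terms equal $\frac{N-1}{4N}$ with $N=ab\pm(b-a)$, and the covering terms equal $\frac{N+1}{4N}$ with $N=ab\pm(a+b)$. This gives the following statement. Its packing half was conjectured in~\cite[Conjecture~4.1]{LZ}, and its covering half in~\cite[Conjecture~1]{NS}. Constructions attaining these two values were known to the authors of the conjectures; what is new is their optimality.

\begin{Corollary}
	Let $a<b$ be coprime odd positive integers. Then $R=\{0,a,b,a+b\}$ satisfies
	\begin{equation*}
		d_p(R)=\mu(\{a,b,b-a,a+b\})=\frac{\lfloor(ab+b-a)/4\rfloor}{ab+b-a}, \qquad d_c(R)=\frac{\lceil(ab+a+b)/4\rceil}{ab+a+b}.
	\end{equation*}
\end{Corollary}

Another special case with a history is $a=1$, $q=2$, where $R$ is a union of two intervals. It overlaps with the results of~\cite{LZ2} on packings and of~\cite{BJR} on coverings.

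\vspace{2mm}
\noindent
\textbf{Paper outline.} Sections~\ref{sec:lower} and~\ref{sec:upper} contain the two halves of the proof of Theorem~\ref{th:main}. Theorems~\ref{th:opposite} and~\ref{th:gap} are proved in Sections~\ref{sec:opposite} and~\ref{sec:gap}, and Section~\ref{sec:conc} lists what remains open. Throughout, $[x,y)$ stands for $\{z\in\Z: x\le z<y\}$, and $\one_X$ for the indicator function of $X$.

\section{Lower bound --- Proof of Theorem~\ref{th:main}}\label{sec:lower}

In this section and the next one, we write
\begin{equation*}
	n=k+m+1,\quad N_1=ka+(m+1)b,\quad N_2=(k+1)a+mb,\quad \delta_1=\frac{b+kd}{N_1},\quad \delta_2=\frac{a-m(d+1)}{N_2}.
\end{equation*}
Let us first check that the value in Theorem~\ref{th:main} equals $\max(\delta_1,\delta_2)$. We have $1-n\delta_1=kr/N_1$ and $1-n\delta_2=m(n-r)/N_2$, as well as $kN_2\le(k+1)N_1$ and $mN_1\le(m+1)N_2$. If $r\le m$, then $krN_2\le m(k+1)N_1\le m(n-r)N_1$, and so $\delta_1\ge\delta_2$. If $r\ge m+1$, then $m(n-r)N_1\le k(m+1)N_2\le krN_2$, and so $\delta_2\ge\delta_1$.

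Hence, in view of \eqref{eq:kappa}, it suffices to prove that $\kappa(M)\ge\max(\delta_1,\delta_2)\ge\mu(M)$. Here we prove the first inequality. In~\cite{NS}, this lower bound was obtained for $\mu(M)$, and also for $\kappa(M)$ provided that $a-b$ and $n$ are coprime. With Section~\ref{sec:opposite} in mind, we allow negative $b$ in the next lemma.

\begin{Lemma}\label{lem:kappa}
	Let $a,b$ be coprime nonzero integers, and let $\xi,\eta,\delta\in\R$ satisfy
	\begin{equation*}
		a\eta-b\xi\in\Z,\qquad \min(\xi,\eta)\ge\delta,\qquad k\xi+m\eta\le 1-\delta.
	\end{equation*}
	Then there is $t\in\R$ such that $\|t(ia+jb)\|\ge\delta$ for all $0\le i\le k$, $0\le j\le m$ with $i+j>0$.
\end{Lemma}
\begin{proof}
	We may assume that $\delta>0$. Take $u,v\in\Z$ with $ua+vb=1$ and put $t=u\xi+v\eta$. Then $ta=\xi+v(a\eta-b\xi)$ and $tb=\eta-u(a\eta-b\xi)$. Thus $t(ia+jb)$ is congruent modulo $1$ to $i\xi+j\eta$, which lies between $\delta$ and $1-\delta$.
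\end{proof}

We apply this lemma twice. First, let $\xi=\frac{a-(m+1)d}{N_1}$ and $\eta=\delta=\delta_1$. Then
\begin{equation*}
	a\eta-b\xi=d,\qquad \xi-\eta=r/N_1\ge0,\qquad k\xi+(m+1)\eta=1,
\end{equation*}
and so $\kappa(M)\ge\delta_1$. Second, let $\xi=\delta=\delta_2$ and $\eta=\frac{b+(k+1)(d+1)}{N_2}$. Then
\begin{equation*}
	a\eta-b\xi=d+1,\qquad \eta-\xi=(n-r)/N_2>0,\qquad (k+1)\xi+m\eta=1,
\end{equation*}
and so $\kappa(M)\ge\delta_2$.

\section{Upper bound --- Proof of Theorem~\ref{th:main}}\label{sec:upper}

As in~\cite{LZ} and~\cite{NS}, we count the elements of an $M$-avoiding set in two windows of lengths $N_1$ and $N_2$, and then average. The new ingredients are the relation between the two counts and its proof.

\subsection{Reduction to a pair of inequalities}

We use the averaging argument of Haralambis~\cite[Lemma~1]{Har} in a slightly more flexible form. Call $\Phi:\Z\to\Z$ a \textit{counting function} of $A\subset\Z$ if $\Phi(z')-\Phi(z)-|A\cap[z,z')|$ is bounded over all pairs $z\le z'$. Until Section~\ref{sec:gap}, we only need the exact one, for which this expression vanishes.

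\begin{Lemma}\label{lem:avg}
	Let $\Phi$ be a counting function of $A\subset\Z$, let $N',N''\in\N$, and let $\delta\in\R$. If for every $z\in\Z$ there is $N\in\{N',N''\}$ such that $\Phi(z+N)-\Phi(z)\le\delta N$, then $\overline{d}(A)\le\delta$. If the same assumption holds with the reverse inequality, then $\underline{d}(A)\ge\delta$.
\end{Lemma}
\begin{proof}
	Start at $z=-T$ and keep replacing $z$ with the corresponding $z+N$ until it exceeds $T$. The overshoot is bounded, so adding up the inequalities gives $|A\cap[-T,T]|\le 2\delta T+O(1)$. The reverse case is identical.
\end{proof}

\begin{Proposition}\label{prop:main}
	For every $M$-avoiding set $A\subset\Z$, there is an integer $c$ such that
	\begin{equation}\label{eq:pair}
		|A\cap[0,N_1)|\le b+kc \quad\mbox{ and }\quad |A\cap[0,N_2)|\le a-mc.
	\end{equation}
\end{Proposition}

This proposition implies the upper bound. Indeed, if $c\le d$, then $|A\cap[0,N_1)|\le\delta_1N_1$, while if $c\ge d+1$, then $|A\cap[0,N_2)|\le\delta_2N_2$. All translates of $A$ are also $M$-avoiding, so Lemma~\ref{lem:avg} gives $\overline{d}(A)\le\max(\delta_1,\delta_2)$.

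Eliminating $c$ from \eqref{eq:pair} yields $m|A\cap[0,N_1)|+k|A\cap[0,N_2)|\le ka+mb$. This is the auxiliary inequality of~\cite[Corollary~1]{NS}, proved there for $\min(k,m)=1$. For general $k$ and $m$, the reduction in~\cite{NS} applies only to some residues $r$. It is the integrality of $c$ that allows us to handle all of them.

\subsection{Pair of inequalities --- proof for all $k$ and $m$}

Exchanging $(a,k)$ with $(b,m)$ and $c$ with $-c$ preserves $M$ and swaps the two inequalities in \eqref{eq:pair}. So we assume that $a\ge b$, and thus $N_1\le N_2$. We also assume that $h=|A\cap[0,N_2)|$ is positive, since otherwise $c=0$ works.

We lift the problem to the plane. The map $\ell:\Z^2\to\Z$, $\ell(x,y)=ax+by$, is onto, and its kernel is generated by $(b,-a)$. Put
\begin{equation*}
	P=\ell^{-1}\big(A\cap[0,N_2)\big),\qquad B=\{0,\dots,k\}\times\{0,\dots,m\}.
\end{equation*}
Since $\ell$ maps the nonzero vectors of $B$ into $M$,
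\begin{equation}\label{eq:box}
	\mbox{the difference of two distinct points of } P \mbox{ never belongs to } B.
\end{equation}
Our plan is to traverse $P$ by a periodic path and to estimate each of its steps separately.

\begin{Lemma}\label{lem:order}
	The points of $P$ can be enumerated as $\pp_i$, $i\in\Z$, so that the following holds:
	\begin{enumerate}[label=\textup{(P\arabic*)}]
		\item\label{P1} $\pp_{i+h}=\pp_i+(b,-a)$ for all $i$, and $\ell(\pp_1),\dots,\ell(\pp_h)$ are the $h$ elements of $A\cap[0,N_2)$;
		\item\label{P2} each step $\pp_{i+1}-\pp_i$ has the form $(u',-v')+\ee$, where $u'\ge0$, $v'\ge1$, and $\ee\in B\cup(-B)$.
	\end{enumerate}
\end{Lemma}
\begin{proof}
	Put $L=ka+mb$, so that $N_2=L+a$, and consider the strip $W=\ell^{-1}([L,L+a))$. It has exactly one point in each horizontal row of $\Z^2$. If two of its points differ by $(u',-v')$ with $v'\ge1$, then $au'-bv'>-a$, and so $u'\ge0$.

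	The hook $H=\{(0,0),\dots,(k,0),(k,1),\dots,(k,m)\}$ satisfies $\ell(H)=S$ and $H-H\subset B\cup(-B)$. For $z\in[0,N_2)$, the first element of $z+S$ is less than $L+a$, the last one is at least $L$, and all the gaps are at most $a$. Hence, $z+S$ meets $[L,L+a)$. So for each $\pp\in P$, we can choose $\sss(\pp)\in H$, depending only on $\ell(\pp)$, such that $\ww(\pp)=\pp+\sss(\pp)\in W$.

	If $\ww(\pp)=\ww(\pp')$, then $\pp-\pp'\in H-H$, and thus $\pp=\pp'$ by \eqref{eq:box}. Therefore, the points $\ww(\pp)$ lie in distinct rows. As $\ww(\pp+(b,-a))=\ww(\pp)+(b,-a)$, these rows are unbounded in both directions. We enumerate $P$ by the integers so that $\ww(\pp_{i+1})$ is lower than $\ww(\pp_i)$ for all $i$. Now \ref{P2} follows from
	\begin{equation*}
		\pp_{i+1}-\pp_i=\big(\ww(\pp_{i+1})-\ww(\pp_i)\big)+\big(\sss(\pp_i)-\sss(\pp_{i+1})\big).
	\end{equation*}
	The translation by $(b,-a)$ is an order-preserving bijection of $P$ that moves every point forward, so it adds a positive constant to all the indices. This constant is the number of its orbits, and the orbits are the $h$ fibres of $\ell$ that form $P$. This gives \ref{P1}.
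\end{proof}

Write $\pp_{i+1}-\pp_i=(u_i,-v_i)$. Put $\varepsilon_i=1$ if $\ell(\pp_i)<N_1$, and $\varepsilon_i=0$ otherwise.

\begin{Lemma}\label{lem:step}
	For each $i$, there is $c_i\in\{-1,0,1\}$ such that $u_i\ge\varepsilon_i-kc_i$ and $v_i\ge1+mc_i$.
\end{Lemma}
\begin{proof}
	We consider three cases.
	\begin{enumerate}
		\item If $v_i\ge1$ and $u_i\ge1$, then $c_i=0$ works.
		\item Suppose that $v_i\ge1$ and $u_i\le0$. By \ref{P2}, we have $u_i\ge-k$. Since $\pp_i-\pp_{i+1}=(-u_i,v_i)\notin B$ by \eqref{eq:box}, we get $v_i\ge m+1$. Moreover, if $u_i=-k$, then $\ell(\pp_i)=\ell(\pp_{i+1})+ka+v_ib\ge N_1$, and so $\varepsilon_i=0$. Thus $u_i\ge\varepsilon_i-k$ in any event, and $c_i=1$ works.
		\item Suppose that $v_i\le0$. Then the second coordinate of the vector $\ee$ from \ref{P2} is positive, so $\ee\in B$. It follows that $u_i\ge0$ and $v_i\ge1-m$. Since $(u_i,-v_i)\notin B$ by \eqref{eq:box}, we get $u_i\ge k+1$, and $c_i=-1$ works. \qedhere
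	\end{enumerate}
\end{proof}

Put $c=c_1+\dots+c_h$ and sum the inequalities of Lemma~\ref{lem:step} over one period. By \ref{P1}, we obtain
\begin{equation*}
	b=\sum_{i=1}^h u_i\ge|A\cap[0,N_1)|-kc,\qquad a=\sum_{i=1}^h v_i\ge|A\cap[0,N_2)|+mc.
\end{equation*}
This proves Proposition~\ref{prop:main}, and hence Theorem~\ref{th:main}.

\section{Interlacing progressions --- Proof of Theorem~\ref{th:opposite}}\label{sec:opposite}

The positive differences of $S'$ form the set $M'$, so $d_p(S')=\mu(M')$. As before, it suffices to bound $\kappa(M')$ from below and $\mu(M')$ from above.

\subsection{The case $a>m$}

Put $N=(k+1)a-mb>0$. For the lower bound, we apply Lemma~\ref{lem:kappa} to the pair $a,-b$. The choice $\xi=\eta=\delta=\frac{e}{a+b}$ is admissible, since $a\eta+b\xi=e$ and $\delta\le\frac1{k+m+1}$. So is the choice $\xi=\delta=\frac{a-m(e+1)}{N}$, $\eta=\frac{(k+1)(e+1)-b}{N}$, since
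\begin{equation*}
	a\eta+b\xi=e+1,\qquad \eta-\xi=\frac{(k+m+1)(e+1)-(a+b)}{N}>0,\qquad (k+1)\xi+m\eta=1.
\end{equation*}
For the upper bound, we need the following analogue of Proposition~\ref{prop:main}.

\begin{Proposition}\label{prop:opposite}
	If $a>m$, then every $M'$-avoiding set $A$ satisfies $|A\cap[0,N)|+m|A\cap[0,a+b)|\le a$.
\end{Proposition}
\begin{proof}
	Call the numbers $ia-jb$ with $0\le i\le k$, $0\le j\le m$, $i+j>0$ \textit{forbidden}. They are nonzero because $a>m$ and $a,b$ are coprime. Hence, none of them belongs to $A-A$. It suffices to show that the numbers
	\begin{equation*}
		x,\ \mbox{ for } x\in A\cap[0,N),\qquad\mbox{and}\qquad y-jb,\ \mbox{ for } y\in A\cap[0,a+b),\ 1\le j\le m,
	\end{equation*}
	are pairwise incongruent modulo $a$. Note that both $N$ and $a+b$ are at most $(k+1)a$. There are three kinds of coincidences to exclude.
	\begin{enumerate}
		\item If $x\equiv x'$ with $x>x'$, or $y-jb\equiv y'-jb$ with $y>y'$, then $x-x'$ or $y-y'$, respectively, equals $ia$ with $1\le i\le k$, which is forbidden.
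		\item If $x\equiv y-jb$, then $x-y=ia-jb$ for some $i\in\Z$. Here $-a<x-y+jb<N+mb=(k+1)a$, so $0\le i\le k$, and $x-y$ is forbidden.
		\item If $y'-j'b\equiv y-jb$ with $j>j'$, then $y'-y=ia-(j-j')b$ for some $i\in\Z$. Since $1\le j-j'\le m-1$, we have $-a<y'-y+(j-j')b<a+mb\le(k+1)a$. So $0\le i\le k$, and $y'-y$ is forbidden. \qedhere
	\end{enumerate}
\end{proof}

Thus either $|A\cap[0,a+b)|\le e$ or $|A\cap[0,N)|\le a-m(e+1)$. The same holds for all translates of $A$, and Lemma~\ref{lem:avg} gives the required upper bound.

\subsection{The case $a\le m$}

Here and in the next section, we use two classical properties of the semigroup $\Sigma=\{ia+jb: i,j\in\Z,\ i,j\ge0\}$, see, e.g.,~\cite{RG}. Every integer can be written uniquely as $ia+jb$ with $0\le i<b$, and it lies in $\Sigma$ if and only if $j\ge0$. Since $ab-a-b-(ia+jb)=(b-1-i)a+(-1-j)b$, this implies that
\begin{equation}\label{eq:semigroup}
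	\sum_{w\in\Sigma}X^w=\frac{1-X^{ab}}{(1-X^a)(1-X^b)},\qquad\mbox{and}\qquad w\notin\Sigma\iff ab-a-b-w\in\Sigma.
\end{equation}

Suppose that $a\le m$, and so $b\le ka/m\le k$. A positive integer $z$ has the form $ia-jb$ with $0\le i\le k$, $0\le j\le m$ if and only if $ka-z\in\Sigma$. Indeed, the `only if' part is clear, and conversely, we can write $ka-z=i'a+jb$ with $i'\ge0$ and $0\le j<a\le m$, where $i'<k$ because $z>0$. In the same way, $z$ has the form $jb-ia$ if and only if $mb-z\in\Sigma$. Now \eqref{eq:semigroup} yields
\begin{equation*}
	\N\setminus M'=(g_1+\Sigma)\cap(g_2+\Sigma),\quad\mbox{where } g_1=(k+1-b)a+b,\ \ g_2=a+(m+1-a)b.
\end{equation*}
As $g_1,g_2\in\Sigma$, this set is closed under addition. Let $z_0$ be its least element. Then no element of $M'$ is divisible by $z_0$, and taking $t=1/z_0$ shows that $\kappa(M')\ge1/z_0$. On the other hand, $[1,z_0)\subset M'$, and so $\mu(M')\le1/z_0$.

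\section{Two-dimensional progressions --- Proof of Theorem~\ref{th:gap}}\label{sec:gap}

We again compare two windows with a common origin. However, the interval $[0,N)$ is now replaced with the signed window $\one_\Sigma-\one_{N+\Sigma}$. For a positive $N\in\Sigma$, this is the indicator of the \textit{Ap\'ery set} $\Sigma\setminus(N+\Sigma)$, a standard object in the theory of numerical semigroups~\cite{RG}.

\subsection{Decomposition of a window and the constructions}

For $x\in\{x_0,x_1\}$ and $y\in\{y_0,y_1\}$, put $s=xp-b$ and $t=yq-a$, so that $|s|<p$ and $|t|<q$. Let $I_s=[0,s)$ if $s\ge0$ and $I_s=[s,0)$ if $s<0$, and define
\begin{equation*}
	N(x,y)=xpa+yqb-ab=xypq-st,\qquad C(x,y)=\{ab+ia+jb: i\in I_s,\ j\in I_t\}.
\end{equation*}
Note that $N(x,y)>0$ if $xy\ge1$ or $st<0$. Since $|R|=pq$, the elements listed in $C(x,y)$ are distinct.

\begin{Lemma}\label{lem:window}
	With $N=N(x,y)$, we have
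	\begin{equation}\label{eq:window}
		\one_\Sigma-\one_{N+\Sigma}=\sum_{i=0}^{x-1}\sum_{j=0}^{y-1}\one_{ipa+jqb+R}\ -\ \sgn(st)\,\one_{C(x,y)}.
	\end{equation}
\end{Lemma}
\begin{proof}
	Since $xpa=ab+sa$, $yqb=ab+tb$, and $N=ab+sa+tb$, expanding the brackets shows that
	\begin{equation*}
		(1-X^{ab})(1-X^N)=(1-X^{xpa})(1-X^{yqb})-X^{ab}(1-X^{sa})(1-X^{tb}).
	\end{equation*}
	Divide this by $(1-X^a)(1-X^b)$ and compare the coefficients, using \eqref{eq:semigroup} and $\frac{1-X^{sa}}{1-X^a}=\sgn(s)\sum_{i\in I_s}X^{ia}$.
\end{proof}

Let $xy\ge1$ and sum all translates of \eqref{eq:window} by multiples of $N$. The left-hand side telescopes to the constant $1$. Hence, the sets
\begin{equation*}
	ipa+jqb+\lambda N+R,\qquad 0\le i<x,\ \ 0\le j<y,\ \ \lambda\in\Z,
\end{equation*}
cover every integer at most once if $st\le0$, and at least once if $st\ge0$. Therefore, $d_p(R)\ge\rho(x,y)$ for $(x,y)=(x_0,y_1),(x_1,y_0)$, and $d_c(R)\le\rho(x,y)$ for $(x,y)=(x_0,y_0),(x_1,y_1)$, whenever $xy\ge1$.

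If $p\mid b$ or $q\mid a$, then $st=0$ and $\rho(x,y)=1/|R|$ for all these pairs, so we are done. From now on, we assume that $x_1=x_0+1$ and $y_1=y_0+1$.

\subsection{Optimality}

The two intervals $I_s$ now partition $x_0p-b+[0,p)$, and the two intervals $I_t$ partition $y_0q-a+[0,q)$. Since $|R|=pq$, it follows that
\begin{equation}\label{eq:four}
	\mbox{the four sets } C(x,y) \mbox{ form a partition of } N(x_0,y_0)+R.
\end{equation}
For $A\subset\Z$ and $z\in\Z$, put
\begin{equation*}
	f(z)=|A\cap(z+R)|,\qquad \Phi(z)=\sum_{w\in A}\big(\one_\Sigma(w)-\one_{z+\Sigma}(w)\big).
\end{equation*}
As $\Sigma$ misses only finitely many nonnegative integers, $\Phi$ is a counting function of $A$. By Lemma~\ref{lem:window},
\begin{equation}\label{eq:increment}
	\Phi(z+N(x,y))-\Phi(z)=\sum_{i=0}^{x-1}\sum_{j=0}^{y-1}f(z+ipa+jqb)-\sgn(st)\,|A\cap(z+C(x,y))|.
\end{equation}
Since $-R$ is a translate of $R$, we have $f\le1$ if $A$ is $R$-packing, and $f\ge1$ if $A$ is $R$-covering.

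\vspace{1mm}
\noindent\textbf{Packings.} Let $A$ be $R$-packing and $z\in\Z$. By \eqref{eq:four}, $A$ misses $z+C(x,y)$ for at least one of the pairs $(x,y)=(x_0,y_1),(x_1,y_0)$. For this pair, $N(x,y)>0$, and \eqref{eq:increment} gives
\begin{equation*}
	\Phi(z+N(x,y))-\Phi(z)\le xy=\rho(x,y)N(x,y).
\end{equation*}
Hence, $\overline{d}(A)\le\max(\rho(x_0,y_1),\rho(x_1,y_0))$ by Lemma~\ref{lem:avg}. At most one of these terms has $xy=0$, and such a term vanishes, so it can be omitted.

\vspace{1mm}
\noindent\textbf{Coverings with $x_0y_0\ge1$.} Let $A$ be $R$-covering. Since $f$ is bounded, $\Psi=\Phi+f$ is also a counting function of $A$. Let $(x,y)$ be $(x_0,y_0)$ or $(x_1,y_1)$, and let $N=N(x,y)>0$. The double sum in \eqref{eq:increment} is at least $f(z)+xy-1$, and so
\begin{equation*}
	\Psi(z+N)-\Psi(z)\ge xy+\Big(f(z+N)-1-|A\cap(z+C(x,y))|\Big).
\end{equation*}
If $A$ misses $z+C(x_1,y_1)$, then the last bracket is nonnegative for $(x,y)=(x_1,y_1)$. Otherwise, it is nonnegative for $(x,y)=(x_0,y_0)$ by \eqref{eq:four}. Hence, $\underline{d}(A)\ge\min(\rho(x_0,y_0),\rho(x_1,y_1))$ by Lemma~\ref{lem:avg}.

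\vspace{1mm}
\noindent\textbf{Coverings with $x_0y_0=0$.} Exchanging $(a,p)$ with $(b,q)$ if necessary, we assume that $y_0=0$ and $y_1=1$. Then $N=N(x_1,1)=(x_1p-b)a+qb$ belongs to $\Sigma$, and thus $\Phi(z+N)-\Phi(z)=|A\cap(z+E)|$, where $E=\Sigma\setminus(N+\Sigma)$. Observe that
\begin{equation}\label{eq:apery}
	ia+jb\in E\quad\mbox{for all } 0\le i<x_1p,\ 0\le j<q.
\end{equation}
Indeed, otherwise $ia+jb-N\in\Sigma$, and adding $(x_1p-1-i)a+(q-1-j)b$ gives $ab-a-b\in\Sigma$, contrary to \eqref{eq:semigroup}.

So $z+E$ contains the $x_0p+1$ sets $z+ia+R$, $0\le i\le x_0p$, and an $R$-covering set $A$ meets each of them. An integer belongs to at most $p$ of these sets, because $R$ occupies at most $p$ residue classes modulo $b$, while the shifts $ia$ are distinct modulo $b$ as $x_0p<b$. Therefore, $|A\cap(z+E)|\ge\lceil(x_0p+1)/p\rceil=x_1$ for all $z$. Now Lemma~\ref{lem:avg} gives $\underline{d}(A)\ge\rho(x_1,1)$, which completes the proof of Theorem~\ref{th:gap}.

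\vspace{2mm}
It remains to explain why $R$ tiles $\Z$ in the excluded case $p>b$, $q>a$. Here $x_1=1$ and $N=pa+(q-a)b\in\Sigma$, so $E=\Sigma\setminus(N+\Sigma)$ is a complete residue system modulo $N$. The proof of \eqref{eq:apery} shows that $R\subset E$. Conversely, write $w\in E$ as $ia+jb$ with $i\ge0$, $0\le j<q$, and $j$ as large as possible. If $i\ge p$, then the representation $w=(i-b)a+(j+a)b$ forces $j\ge q-a$, and so $w\in N+\Sigma$, a contradiction. Thus $R=E$.

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{Coverings.} We have not determined the covering density of the set $S$ from \eqref{eq:SM}, which is another problem raised in~\cite{NS}. For $k=m=1$, the main result of~\cite{FKS} can be written as
\begin{equation*}
	d_c(S)=\min\left(\frac{b+k(d+1)}{ka+(m+1)b},\ \frac{a-md}{(k+1)a+mb}\right),
\end{equation*}
which is the natural dual of Theorem~\ref{th:main}. This formula fails in general. For $S=\{0,1,2,3,6,9\}$, it predicts $1/4$, whereas $S+5\Z=\Z$ and so $d_c(S)\le1/5$. Does it hold when $a$ and $b$ are large in terms of $k$ and $m$?

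\vspace{1mm}
\noindent\textbf{Mixed gaps.} If a set has $k$ gaps of length $a$ and $m$ gaps of length $b$ in any order, then all its positive differences lie in $M$. So Theorem~\ref{th:main} gives the exact minimum of the packing density over all orderings of the gaps. We do not know which orderings attain the maximum.

\end{document}
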